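\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{oque}[thm]{Open Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\restric}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}

\title{\scshape Partitioning infinite binary matroids into circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a set of edges of a tame binary matroid is a disjoint union of circuits if and only if it meets no cocircuit in an odd number of edges. This answers a question of Bowler and Carmesin. It extends the cycle decomposition theorem of Nash-Williams to matroids in which both circuits and cocircuits may have any cardinality.

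The proof rests on a notion of compactness for sets of edges, which also gives a version of Laviolette's decomposition theorem. We answer a second question of Bowler and Carmesin by constructing a binary thin sums matroid that is not tame.
\end{abstract}

\section{Introduction}

A finite graph decomposes into edge-disjoint cycles precisely when it has no odd cut. Welsh \cite{Welsh} extended this to finite binary matroids, and Nash-Williams \cite{NW} proved the much deeper theorem that it holds for graphs of any cardinality. (Throughout, \emph{odd} and \emph{even} numbers are finite.) Our purpose is to prove a common generalisation of these results for the infinite matroids of \cite{axioms}.

Such a matroid is \emph{tame} if no circuit meets a cocircuit infinitely. Bowler and Carmesin \cite{BC} showed that the usual characterisations of binary matroids remain equivalent for tame matroids. At the end of Section~3 of that paper they asked whether the theorem of Nash-Williams extends to all tame binary matroids. We show that it does.

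\begin{thm}\label{main}
A set $X$ of edges of a tame binary matroid $M$ is a disjoint union of circuits if and only if $X$ meets no cocircuit in an odd number of edges.
\end{thm}

This was known in the following cases.
\begin{enumerate}
\item If $X$ is countable, then one can remove circuits one at a time \cite{BC}.
\item If $X$ meets every cocircuit finitely, then any maximal family of disjoint circuits in $X$ will do \cite{BC}. This covers the cofinitary matroids, and so includes the theorem of Diestel and K\"uhn on topological circuits in locally finite graphs \cite{DK}.
\item If $M$ is finitary, the statement follows from a theorem of Komj\'ath, Milner and Polat \cite{KMP}. Bowler and Jo\'o \cite{BJ} gave a short proof of that theorem, and proved an oriented version, again for finitary matroids.
\end{enumerate}

Examples outside these cases are provided by the graph-like spaces of Bowler, Carmesin and Christian \cite{BCC}. They show that any matroid induced by such a space is tame and has only graphic finite minors, so it is binary. We therefore get the following, with no assumption that the space is compact or metrisable.

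\begin{cor}
The edge set of a graph-like space inducing a matroid can be partitioned into topological circuits if and only if the space has no odd topological bond.
\end{cor}

The difficulty in Theorem~\ref{main} is that removing infinitely many circuits may cut an infinite cocircuit down to an odd one. For graphs this can be avoided by a theorem of Laviolette \cite{Lav} (see also \cite{Sou}), which divides the edges among countable subgraphs whose finite bonds are bonds of the whole graph. The same can be done in finitary matroids \cite{BJ}, but not in an uncountable circuit. It turns out that we can still make the \emph{cocircuits} of the parts countable.

\begin{thm}\label{faithful}
The ground set of any tame binary matroid $M$ has a partition such that, for each part $A$, all cocircuits of $M\restric A$ are countable and the finite ones are cocircuits of $M$.
\end{thm}

We take two ideas from \cite{BCC}. The first is a forbidden substructure. If two edges are removed from a circle in a graph-like space inducing a matroid, then the edges running between the two remaining arcs have only finitely many endvertices. In \cite{BCC} this is applied repeatedly to the bridges of a circuit, to show that circuits of $3$-connected graphic matroids are countable. We prove an analogue for binary matroids, and show that it persists when the circuit and the cocircuit are joined through several intermediate layers. The results of \cite{ubiquity} on ends of locally finite graphs are in a similar spirit.

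This gives us a class of \emph{compact} sets of edges. They may be uncountable, but they meet every cocircuit finitely. Within a compact set, the requirement to meet all cocircuits evenly therefore has finite character. Here the second idea applies: as for the graph frameworks of \cite{BCC} and the representations of \cite{BC}, it is enough to satisfy finitely many constraints at a time. Compact sets can also take over the role played by finite sets in the closure and $\Delta$-system arguments of \cite{KMP,Lav,Sou,BJ}, on which our proof of Theorem~\ref{faithful} is modelled.

In the same place, Bowler and Carmesin asked whether tameness is automatic for matroids with a thin sums representation over $\Fbb_2$. They had shown in \cite{wild} that thin sums matroids over arbitrary fields need not be tame. We settle this question too.

\begin{thm}\label{wildthm}
There is a countable binary thin sums matroid which is not tame.
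\end{thm}

Section~\ref{prelim} collects the facts we need about infinite matroids. We establish the forbidden substructures in Section~\ref{forb} and introduce compact sets in Section~\ref{comp}. Theorem~\ref{faithful} is proved in Section~\ref{count}, and Theorem~\ref{main} in Section~\ref{exist}. Section~\ref{wildsec} contains the proof of Theorem~\ref{wildthm} and an open problem.

\section{Preliminaries}\label{prelim}

We work in ZFC, with matroids as defined in \cite{axioms}. We call the elements of the ground set $E$ \emph{edges}. For a tame matroid it is equivalent to have a thin sums representation over $\Fbb_2$, to have no $U_{2,4}$ minor, or to have only even circuit-cocircuit intersections \cite[Theorem 3.1]{BC}. Such a matroid is called \emph{binary}. Until Section~\ref{wildsec}, $M$ denotes a tame binary matroid.

Let $s$ be a base of $M$. We write $o_e$ for the fundamental circuit of $e\notin s$ and $b_f$ for the fundamental cocircuit of $f\in s$. Then $f\in o_e$ if and only if $e\in b_f$, and in this case we call $e$ and $f$ \emph{adjacent}. This defines the \emph{fundamental graph}, a bipartite graph with \emph{sides} $s$ and $E\sm s$. The \emph{neighbourhood in $X$} of an edge is the set of elements of $X$ adjacent to it.

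We use the following standard facts, for which see \cite[Section 2]{BCC} and \cite{BW}.
\begin{itemize}
\item A set which meets no cocircuit in exactly one edge is a union of circuits.
\item Each cocircuit of a restriction $M\restric A$ has the form $b\cap A$ for a cocircuit $b$ of $M$. In particular, $M\restric A$ is again tame and binary.
\item Every matroid is the direct sum of its connected components. Its circuits and cocircuits are those of the components.
\item Every fundamental graph of a connected matroid is connected.
\end{itemize}

Sums of sets are symmetric differences. We call a set of edges a \emph{cycle of $M$} if it meets every cocircuit evenly. Circuits are cycles, and so are finite sums of cycles.

\begin{lem}[{\cite[Section 2]{BCC}}]\label{cycle}
Every cycle is a disjoint union of circuits. Dually, every set meeting all circuits evenly is a disjoint union of cocircuits.
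\end{lem}

\begin{proof}
Take a maximal family of disjoint circuits in a cycle $z$. Each cocircuit meets only finitely many of them, so what remains of $z$ is a cycle. It is thus a union of circuits, and by maximality it is empty.
\end{proof}

In particular, no nonempty cycle is included in $s$. So if $z$ is a cycle with $z\sm s$ finite, then $z=\sum_{e\in z\sm s}o_e$.

\begin{lem}\label{test}
A finite set $F$ meeting every fundamental circuit evenly is a disjoint union of cocircuits.
\end{lem}

\begin{proof}
The set $F+\sum_{f\in F\cap s}b_f$ avoids $s$ and meets each $o_e$ evenly, so it is empty. Thus $F$ is a finite sum of cocircuits, and Lemma~\ref{cycle} applies.
\end{proof}

\section{Forbidden substructures}\label{forb}

In this section $s$ is an arbitrary base of $M$. By a \emph{sequence} we mean a family $x=(x_n\mid n\in\Nbb)$ of distinct edges, all on the same side of the fundamental graph. We put $a(e,f)=1$ if $e$ and $f$ are adjacent, and $a(e,f)=0$ otherwise.

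\begin{dfn}\label{coupled}
Two sequences $x$ and $y$ on opposite sides are \emph{coupled} if there are $\eps_<,\eps_=,\eps_>\in\Fbb_2$, not all equal, such that
\[
a(x_m,y_n)=\begin{cases}\eps_<&\text{if } m<n,\\ \eps_=&\text{if } m=n,\\ \eps_>&\text{if } m>n.\end{cases}
\]
A \emph{chain from $X$ to $Y$} is a list $x^0,\dots,x^k$ of sequences, with $k\geq0$, such that consecutive sequences are coupled, all terms of $x^0$ lie in $X$, and all terms of $x^k$ lie in $Y$.
\end{dfn}

To \emph{thin out} some sequences is to restrict them all to the same infinite set of indices, renumbered in increasing order. This preserves coupling. The main result of the section is the following.

\begin{prop}\label{nochain}
There is no chain from a circuit to a cocircuit.
\end{prop}

Coupled sequences arise from a familiar Ramsey argument. A finite version appears in \cite{DOOV}.

\begin{lem}\label{ramsey}
Let $Y$ be an infinite set of edges on one side, whose neighbourhoods in a set $X$ are pairwise distinct. Then some sequence in $X$ is coupled to some sequence in $Y$.
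\end{lem}

\begin{proof}
Put $Y_0=Y$. Given an infinite set $Y_n\se Y$, choose $x_n\in X$ adjacent to some but not all elements of $Y_n$. This divides $Y_n$ into two nonempty classes. Let $Y_{n+1}$ be an infinite one, and choose $y_n$ in the other. The $x_n$ are distinct, as are the $y_n$, and $a(x_m,y_m)\neq a(x_m,y_n)$ whenever $m<n$. By Ramsey's theorem we can thin out $x$ and $y$ so that $a(x_m,y_n)$ depends only on the relative order of $m$ and $n$.
\end{proof}

The next lemma is our analogue of the forbidden substructure from \cite{BCC}.

\begin{lem}\label{core}
Let $f\in s$ and $g\notin s$. The edges adjacent to $f$ have only finitely many different neighbourhoods in $o_g$.
\end{lem}

\begin{proof}
If not, Lemma~\ref{ramsey} gives coupled sequences $x$ in $o_g\cap s$ and $y$ in $b_f\sm s$, with constants as in Definition~\ref{coupled}. We may assume that neither $f$ nor $g$ is one of their terms. Let
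\[
R=\{x_n\mid n\equiv 1 \bmod 3\},\qquad S=\bigl(s\sm(R\cup\{f\})\bigr)\cup\{y_n\mid n\in\Nbb\}.
\]

We first show that $S$ is spanning. Let $x_n\in R$. The cycles $o_{y_{n-1}}+o_{y_n}$ and $o_{y_n}+o_{y_{n+1}}$ avoid $f$ and all $x_m$ with $|m-n|\geq2$, so they are included in $S\cup\{x_n\}$. One of them contains $x_n$, since the three constants are not all equal. Hence $S$ spans $R$. The circuit $o_{y_0}$ now shows that $S$ spans $f$, so it spans all of $s$.

Thus there are circuits $o^f$ and $o^g$ with $f\in o^f\se S\cup\{f\}$ and $g\in o^g\se S\cup\{g\}$. Both meet $b_f$ finitely, so there are finite sets $I,J\se\Nbb$ with
\[
o^f=\sum_{n\in I}o_{y_n},\qquad o^g=o_g+\sum_{n\in J}o_{y_n}.
\]
As $f\in o^f$, the size of $I$ is odd. If we had $\eps_>=1$, then $o^f$ would contain $x_m$ for all large $m$, although it avoids $R$. So $\eps_>=0$. But then $o^g$ contains $x_m$ for all large $m$, although it too avoids $R$.
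\end{proof}

By changing the base, we can apply this to any circuit and any cocircuit.

\begin{lem}\label{link}
Let $o$ be a circuit, $b$ a cocircuit and $C\se E\sm(o\cup b)$. For each $n\in\Nbb$ let $z_n\se o\cup b\cup C$ be a finite sum of circuits. Then there is an infinite set $N\se\Nbb$ such that for any $n,n'\in N$ some cycle $w\se o\cup C$ satisfies $w\cap o=(z_n+z_{n'})\cap o$.
\end{lem}

\begin{proof}
Pick $g\in o$. Extend $o\sm\{g\}$ first to a base of $o\cup C$, then to a base of $o\cup(E\sm b)$, and finally to a base $s'$ of $M$. The last step adds at most one edge, as $E\sm b$ is a hyperplane. So $s'\cap b$ is finite. In this proof, fundamental circuits and cocircuits refer to $s'$. Thus $o=o_g$, and $o_e\se o\cup C$ for all $e\in(o\cup C)\sm s'$.

Each $y\in b\sm s'$ is adjacent to an element of $s'\cap b$, because $|o_y\cap b|$ is even. By Lemma~\ref{core} there are only finitely many different sets $o_y\cap o$ with $y\in b\sm s'$. Since $z_n\cap b$ is finite, we may define
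\[
w_n=\sum_{y\in(z_n\cap b)\sm s'}o_y .
\]
There are only finitely many possibilities for $w_n\cap o$, so this set is the same for all $n$ in some infinite set $N$.

All edges of the cycle $z_n+w_n$ outside $s'$ lie in $o\cup C$. If it contained an edge $f\in s'\sm(o\cup C)$, it would therefore meet $b_f$ in $f$ alone, which is impossible. So $z_n+w_n\se o\cup C$, and we can take $w=z_n+w_n+z_{n'}+w_{n'}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nochain}]
Suppose that $x^0,\dots,x^k$ is a chain from a circuit $o$ to a cocircuit $b$, with $k$ minimal. By tameness $k\geq1$, and we may assume that $x^k$ avoids $o$. By Ramsey's theorem we may also assume, for all $i$ and $j$, that whether $x^i_m$ and $x^j_n$ are equal, and whether they are adjacent, depends only on the relative order of $m$ and $n$.

Two of the sequences can now share a term only if they are identical, in which case we could shorten the chain. So they are pairwise disjoint. Similarly, if $|i-j|\geq2$ then $x^i$ and $x^j$ are not coupled, so $a(x^i_m,x^j_n)$ does not depend on $m$ or $n$.

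We record how a set $Z$ meets $x^i$ by the power series
\[
Z[i]=\sum_{m\,:\,x^i_m\in Z}t^m\in\Fbb_2[[t]].
\]
Let $c^j_n$ be the fundamental circuit or cocircuit of $x^j_n$, according to its side. For a polynomial $p=\sum_{n\in I}t^n$, let $c^j(p)=\sum_{n\in I}c^j_n$. If $|i-j|=1$, and $\eps_<,\eps_=,\eps_>$ are the constants for the pair $(x^i,x^j)$, then
\[
c^j_n[i]=\frac{\eps_<}{1+t}+t^n\rho_{ij},\qquad\text{where}\quad
\rho_{ij}=\frac{(\eps_<+\eps_=)+(\eps_>+\eps_=)t}{1+t}\neq0 .
\]
So for every polynomial $p$ with $p(1)=0$ we have
\begin{equation}\label{poly}
c^j(p)[i]=\begin{cases}p&\text{if } i=j,\\ \rho_{ij}\,p&\text{if } |i-j|=1,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

Starting with $p_0=p_1=1$, define nonzero rational functions $p_0,\dots,p_k$ by
\begin{equation}\label{cancel}
\rho_{i,i-1}\,p_{i-1}=\rho_{i,i+1}\,p_{i+1}\qquad(0<i<k).
\end{equation}
Multiply them by a common nonzero factor so that they all become polynomials divisible by $1+t$. For $n\in\Nbb$ put
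\[
z_n=\sum_{j\,:\,x^j\text{ outside }s}c^j(t^np_j),\qquad
d_n=\sum_{j\,:\,x^j\text{ in }s}c^j(t^np_j).
\]
Then $z_n$ is a finite sum of circuits and $d_n$ is a finite sum of cocircuits.

All edges of $z_n\sm s$ and of $d_m\cap s$ are terms of our sequences, and hence so are all edges of $z_n\cap d_m$. Let $0<i<k$. By \eqref{poly} and \eqref{cancel}, we have $z_n[i]=0$ if $x^i$ is in $s$, and $d_m[i]=0$ otherwise. So $z_n\cap d_m$ consists of terms of $x^0$ and $x^k$. In particular, every $d_m$ avoids the set $C=\bigcup_n z_n\sm(o\cup b)$. Moreover $z_n[0]=t^nu$ and $d_m[0]=t^mv$, where $u$ and $v$ are the nonzero polynomials $p_0$ and $\rho_{01}p_1$ in some order.

Lemma~\ref{link} gives distinct $n,n'\geq\deg v$ and a cycle $w\se o\cup C$ which agrees with $z_n+z_{n'}$ on $o$. For each $m$, the set
\[
w\cap d_m=(z_n+z_{n'})\cap d_m\cap o
\]
has even size. It consists of those $x^0_l$ for which $t^l$ occurs in both $(t^n+t^{n'})u$ and $t^mv$. But we can choose $m$ so that the lowest term of $t^mv$ is the highest term of $(t^n+t^{n'})u$. Then this set has just one element, a contradiction.
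\end{proof}

\section{Compact sets}\label{comp}

We keep a base $s$ fixed. The following notion is relative to this base.

\begin{dfn}
A set $X\se E$ is \emph{compact} if for every infinite $Y\se X$ there is a chain from some circuit to $Y$.
\end{dfn}

Finite sets and circuits are compact, as are subsets and finite unions of compact sets. In a finitary matroid the compact sets are just the finite ones. For any $X\se E$ we write
\[
\overline X=X\cup\bigcup_{e\in X\sm s}o_e .
\]

\begin{lem}\label{compact}
Let $X$ be compact.
\begin{enumerate}
\item $X$ meets every cocircuit finitely.
\item Any set $Y$ of edges on one side whose neighbourhoods in $X$ are pairwise distinct is compact.
\item $\overline X$ is compact.
\end{enumerate}
\end{lem}

\begin{proof}
Statement 1 follows at once from Proposition~\ref{nochain}.

For 2, let $Y'\se Y$ be infinite. Lemma~\ref{ramsey} gives coupled sequences $x$ in $X$ and $y$ in $Y'$. There is a chain from a circuit to the set of terms of $x$. Its last sequence is $(x_{\varphi(n)})$ for some injection $\varphi$, and by thinning out the chain we may assume that $\varphi$ is increasing. Appending $(y_{\varphi(n)})$ gives a chain to $Y'$.

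For 3, let $Y\se\overline X\sm X$ be infinite. Then $Y\se s$, and each element of $Y$ has a nonempty neighbourhood in $X$. If infinitely many have the same neighbourhood, they lie on a common fundamental circuit. Otherwise $Y$ has an infinite compact subset by 2. Either way there is a chain from a circuit to $Y$.
\end{proof}

Next we choose representatives for the ways in which a fundamental circuit can meet a compact set.

\begin{dfn}
Let $X$ be compact. For each nonempty $r\se X\cap s$, fix a maximal set $P(X,r)$ of edges $e\notin s$ such that $o_e\cap X=r$ and the sets $o_e\sm X$ are pairwise disjoint. We call these sets the \emph{petals}. Enumerate $P(X,r)$ bijectively by the ordinals less than its cardinality. For an ordinal $\alpha$, let $T_\alpha(X)$ consist of the edge with index $\alpha$ from each set $P(X,r)$ that has one.
\end{dfn}

Each $T_\alpha(X)$ is compact by Lemma~\ref{compact}(2). If $e\notin s\cup X$ and $o_e$ meets $X$, then some $e'\in T_0(X)$ satisfies $o_{e'}\cap X=o_e\cap X$. Together with Lemma~\ref{test}, this gives:

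\begin{cor}\label{localtest}
Let $F$ be a finite subset of a compact set $X$. If $F$ meets $o_e$ evenly for all $e\in(X\cup T_0(X))\sm s$, then $F$ is a disjoint union of cocircuits.\qed
\end{cor}

\section{Reduction to countable cocircuits}\label{count}

We now work towards Theorem~\ref{faithful}. Let $\beta$ be an infinite ordinal. A family $\Fcal$ of compact sets is \emph{$\beta$-closed} if $|\Fcal|\leq|\beta|$ and, for all $X,X'\in\Fcal$ and $\alpha<\beta$, it contains $X\cup X'$, $\overline X$ and $T_\alpha(X)$. Any family of at most $|\beta|$ compact sets extends to a $\beta$-closed one.

If $\Fcal$ is $\beta$-closed with union $A$, then $o_e\se A$ for every $e\in A\sm s$. We show that any other way in which a fundamental circuit meets $A$ is repeated many times.

\begin{lem}\label{twins}
Let $\Fcal$ be $\beta$-closed with union $A$. Let $e\notin A\cup s$ be such that $r=o_e\cap A$ is nonempty. Then there is $X\in\Fcal$ with $r\se X$ such that more than $|\beta|$ edges $e'\in P(X,r)$ satisfy $o_{e'}\cap A=r$.
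\end{lem}

\begin{proof}
Note that $r\se s$, and pick $f\in r$. We first find a member of $\Fcal$ including $r$. By Lemma~\ref{core}, there are only finitely many sets $o_{e'}\cap r$ with $e'$ adjacent to $f$. For each of these other than $r$, choose an element of $r$ outside it. Let $X_0\in\Fcal$ contain $f$ and all the chosen elements, and let $e'\in T_0(X_0)$ satisfy $o_{e'}\cap X_0=o_e\cap X_0$. Then $o_{e'}$ contains $f$ and all the chosen elements, so it includes $r$. Hence $r$ is included in $X=\overline{T_0(X_0)}\in\Fcal$. It follows that $o_e\cap X=r$ and that $o_e\sm X$ avoids $A$.

If $P(X,r)$ had size at most $|\beta|$, it would be covered by the sets $T_\alpha(X)$ with $\alpha<\beta$. All its petals would then lie in $A$, and we could add $e$ to it, contrary to maximality. So $|P(X,r)|>|\beta|$.

It remains to show that each $X'\in\Fcal$ meets only finitely many of the petals, for then at most $|\beta|$ of them meet $A$. As $P(X,r)\se b_f$, only finitely many elements of $P(X,r)$ lie in $X'$. Those whose petals meet $X'\cap s$ have pairwise distinct neighbourhoods in $X'$, since the petals are disjoint. They thus form a compact subset of $b_f$, which is finite by Lemma~\ref{compact}.
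\end{proof}

\begin{cor}\label{cover}
Let $\kappa$ be an infinite cardinal. If $M$ is connected and all its cocircuits have size at most $\kappa$, then $E$ is a union of at most $\kappa$ compact sets.
\end{cor}

\begin{proof}
Take a $\kappa$-closed family with nonempty union $A$. Every set $P(X,r)$ lies in a cocircuit, so by Lemma~\ref{twins} no edge outside $A\cup s$ has a neighbour in $A$. Also $o_e\se A$ for all $e\in A\sm s$. As the fundamental graph is connected, $A=E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{faithful}]
We show by induction on the infinite cardinal $\kappa$ that the theorem holds whenever all cocircuits of $M$ have size at most $\kappa$. For $\kappa=\aleph_0$ a single part suffices, so let $\kappa$ be uncountable. We may assume that $M$ is connected. Fix a base $s$, and use Corollary~\ref{cover} to write $E=\bigcup_{\alpha<\kappa}X_\alpha$ with each $X_\alpha$ compact.

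We define increasing $\beta$-closed families $\Fcal_\beta$, with unions $A_\beta$, for $\omega\leq\beta<\kappa$. Let $\Fcal_\omega$ be any $\omega$-closed family containing the $X_n$ with $n<\omega$. At later limit ordinals take unions.

Suppose that $\Fcal_\beta$ is given, and let $X\in\Fcal_\beta$. For each $r$ for which this is possible, choose distinct edges $e_{X,r,0},e_{X,r,1},\dots$ in $P(X,r)$ whose fundamental circuits meet $A_\beta$ precisely in $r$. Let $S_n(X)$ be the set of the edges $e_{X,r,n}$ as $r$ varies. It is compact by Lemma~\ref{compact}(2). Let $\Fcal_{\beta+1}$ be a $(\beta+1)$-closed family which includes $\Fcal_\beta$ and contains $X_\beta$ and all these sets $S_n(X)$.

The sets $A_\omega$ and $A_{\beta+1}\sm A_\beta$ are disjoint and cover $E$. Consider one of them and write it as $A'\sm A$, where $(A,A')$ is $(\emptyset,A_\omega)$ or $(A_\beta,A_{\beta+1})$. There is an infinite cardinal $\lambda<\kappa$ such that $A'$ is a union of at most $\lambda$ compact sets. So all cocircuits of $M\restric(A'\sm A)$ have size at most $\lambda$, and the induction hypothesis applies to this matroid. It therefore suffices to prove that each finite cocircuit $F$ of $M\restric(A'\sm A)$ is a cocircuit of $M$.

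Write $F=b\cap(A'\sm A)$ with $b$ a cocircuit of $M$. We claim that $F$ meets $o_e$ evenly for every $e\in A'\sm s$. Let $r=o_e\cap A$. As $o_e\se A'$, we have
\[
|o_e\cap F|=|o_e\cap b|-|r\cap b|,
\]
so we must show that $|r\cap b|$ is even. This is clear if $r=\emptyset$, and also if $e\in A$, when $r=o_e$. Otherwise, Lemma~\ref{twins} shows that the edges $e_{X,r,n}$ were defined for some $X\in\Fcal_\beta$. Their petals are disjoint subsets of $A'\sm A$, so one of these edges, say $e'$, has a petal avoiding $F$. Then $r\cap b=o_{e'}\cap b$, which has even size. This proves the claim.

The finite set $F$ lies in a member $X$ of the family defining $A'$, and $X\cup T_0(X)\se A'$. By Corollary~\ref{localtest}, $F$ includes a cocircuit of $M$. As $F\se b$, it follows that $F=b$.
\end{proof}

\section{Existence of partitions}\label{exist}

The parts given by Theorem~\ref{faithful} may still be uncountable, so we cannot exhaust them by removing one circuit after another. Instead we deal with a whole compact set at each step.

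\begin{lem}\label{hull}
If $M$ has no odd cocircuit, then every compact set $X$ is included in a compact cycle.
\end{lem}

\begin{proof}
The set $X'=\overline{X\cup T_0(X)}$ is compact. Consider the following equations over $\Fbb_2$ in unknowns $\xi_e$, one for each $e\in X'$:
\[
\xi_e=1\quad\text{for each } e\in X,\qquad
\sum_{e\in b\cap X'}\xi_e=0\quad\text{for each cocircuit } b.
\]
The support of any solution is a cycle of the desired kind. By Lemma~\ref{compact}(1) each equation involves only finitely many unknowns, so it defines a closed subset of the compact space $\Fbb_2^{X'}$.

If there is no solution, then some finite subsystem has none, and so some sum of finitely many of the equations reads $0=1$. That is, there is a finite sum $d$ of cocircuits for which $F=d\cap X'$ is a subset of $X$ of odd size. For each $e\in(X\cup T_0(X))\sm s$ we have $o_e\se X'$, so $o_e\cap F=o_e\cap d$ has even size. By Corollary~\ref{localtest}, $F$ is a disjoint union of cocircuits. One of them must be odd, a contradiction.
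\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A disjoint union of circuits meets each cocircuit either evenly or infinitely. Conversely, if $X$ meets no cocircuit oddly, then $M\restric X$ has no odd cocircuit. So it is enough to partition the ground set of a tame binary matroid $M$ without odd cocircuits into circuits.

The restrictions of $M$ to the parts given by Theorem~\ref{faithful} have no odd cocircuits, and nor do their components. We may thus assume that $M$ is connected and that all its cocircuits are countable. Fix a base. By Corollary~\ref{cover} we have $E=\bigcup_{n\in\Nbb}X_n$ with each $X_n$ compact.

Put $z_0=\emptyset$, and use Lemma~\ref{hull} to choose compact cycles $z_{n+1}\supseteq z_n\cup X_n$ recursively. The sets $z_{n+1}\sm z_n=z_{n+1}+z_n$ are disjoint cycles with union $E$. Each is a disjoint union of circuits by Lemma~\ref{cycle}.
\end{proof}

\section{A wild binary thin sums matroid}\label{wildsec}

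Let $\Acal$ be a family of subsets of a set $E$. A \emph{dependence} is a subset of $E$ meeting each member of $\Acal$ evenly. If the sets including no nonempty dependence are the independent sets of a matroid, then it is called a \emph{binary thin sums matroid} \cite{BD,BC}.

Our example comes from a graph $H$. Take two disjoint rays $u_0u_1\dots$ and $v_0v_1\dots$, the \emph{rails}, and add the edge $u_0v_0$. Let $o$ be the edge set of the resulting double ray. For each $n$, add a path of length two from $u_n$ to $v_{n+1}$ and another from $v_n$ to $u_{n+1}$, each with a new middle vertex. We call these paths \emph{diagonals}, and write $D$ for the set of their edges.

Let $\Acal$ consist of $D$ and, for each vertex, the set of edges incident with it. The dependences are then the edge sets which have even degree at every vertex and meet $D$ finitely. Let $\Ccal$ consist of the edge sets of the finite cycles of $H$, and of those double rays which differ from $o$ in only finitely many edges. Each element of $\Ccal$ is a dependence.

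\begin{lem}\label{dep}
Every dependence is a disjoint union of elements of $\Ccal$.
\end{lem}

\begin{proof}
Sufficiently far out, a dependence contains no diagonal, and it contains either all or none of the edges of each rail. Removing these tails leaves a finite graph whose vertices of odd degree are the first vertices of the tails. So there are either no tails, or two tails joined by a path in this finite graph. In the second case, delete the double ray they form from the dependence. What remains in either case is a finite graph with all degrees even.
\end{proof}

\begin{lem}\label{ismatroid}
$\Ccal$ is the set of circuits of a matroid.\end{lem}

\begin{proof}
We check the circuit axioms of \cite{axioms}. No element of $\Ccal$ is empty or properly includes another.

For elimination, let $X\se c\in\Ccal$, let $c_x\in\Ccal$ satisfy $c_x\cap X=\{x\}$ for each $x\in X$, and let $g\in c$ lie in no $c_x$. We need an element of $\Ccal$ containing $g$ within $U=(c\cup\bigcup_x c_x)\sm X$. If $X$ is finite, we apply Lemma~\ref{dep} to $c+\sum_xc_x$.

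If $X$ is infinite, then $c$ is a double ray. Each $c_x$ misses infinitely many edges of $o$, so it is a finite cycle. Replacing each $x$ by the rest of $c_x$, we see that each of the two rays of $c\sm\{g\}$ has all its vertices in one component of $U\sm\{g\}$. Choose $N$ so that one of these rays includes $u_Nu_{N+1}\dots$ and the other includes $v_Nv_{N+1}\dots$. Some $x\in X$ lies on one of these tails, say the first. Following $c_x$ outwards from $x$, we leave the rail at some $u_m$ with $m>N$, along a diagonal to $v_{m-1}$ or $v_{m+1}$. This diagonal is not in $c$, so it lies in $U\sm\{g\}$. Hence the two components coincide, and $U$ includes a finite cycle through $g$.

For the maximality axiom, call a set independent if it includes no element of $\Ccal$. Let $I\se X\se E(H)$ with $I$ independent, and extend $I$ to a maximal forest $T\se X$. If $T$ is independent, it is a maximal independent subset of $X$. Otherwise it includes exactly one $c\in\Ccal$, since the sum of two would include a finite cycle. Pick $e\in c\sm I$. Then $T\sm\{e\}$ is independent, and $e$ cannot be added to it. Any $f\in X\sm T$ lies on a finite cycle $c_f\se T\cup\{f\}$, and one of the nonempty dependences $c_f$ and $c+c_f$ avoids $e$. So $f$ cannot be added either.
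\end{proof}

\begin{proof}[Proof of Theorem~\ref{wildthm}]
By Lemmas~\ref{dep} and~\ref{ismatroid}, $\Acal$ defines a binary thin sums matroid in which $o$ is a circuit. The set $D$ forms two disjoint rays covering all vertices of $H$, and each $e\in o$ joins one of them to the other. So $D\cup\{e\}$ is a spanning tree with just one edge in $o$, and is therefore a base. Thus $D$ is a hyperplane, and the infinite circuit $o=E(H)\sm D$ is also a cocircuit.
\end{proof}

The theorems of Komj\'ath, Milner and Polat and of Laviolette hold for all finitary matroids, binary or not \cite{KMP,BJ}. Our arguments in Section~\ref{forb} depend on the representation over $\Fbb_2$, which leaves the following problem.

\begin{oque}
Does Theorem~\ref{faithful} hold for every tame matroid?
\end{oque}

\end{document}
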